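\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\G}{\mathcal G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Relational symplectic groupoids from words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short, finite dimensional proof of the theorem of Cattaneo and Contreras that every Poisson manifold is integrated by a regular relational symplectic groupoid. The path space is replaced by a space of words. In the integrable case an explicit map gives the equivalence with ordinary symplectic groupoids.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

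A symplectic groupoid \cite{W87,CDW} induces a Poisson structure on its manifold of units, but some Poisson structures are induced by no symplectic groupoid \cite{CrF}. Cattaneo and Contreras \cite{CC} removed this obstruction by allowing the multiplication to be an immersed Lagrangian relation. Their main theorem says that every Poisson manifold $M$ is integrated by a regular relational symplectic groupoid, which is equivalent to an ordinary symplectic groupoid when $M$ is integrable.

The proof in \cite{CC}, like the one in \cite{thesis}, takes place on the Banach manifold $T^*PM$. It relies on the results of Cattaneo and Felder \cite{CF} about the constraint submanifold and its characteristic foliation. It builds a holonomy groupoid of this foliation to make the structure relations smooth, and then treats their Lagrangian property one relation at a time, in a weak symplectic setting.

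Our aim is a proof that needs none of this. We take a symplectic manifold $U$ of short cotangent paths, of dimension $2\dim M$, and let $\G=\bigsqcup_{k\ge1}U^k$ be the space of words in the alphabet $U$. Two observations do the work.

First, concatenation of words is strictly associative and is a \emph{local symplectomorphism} $\G\times\G\to\G$. Every relation in the axioms is therefore the preimage, under a local symplectomorphism, of a single set $N$, the set of null words.

Second, $N$ is generated from the constant paths by countably many maps which preserve a presymplectic form of rank $2\dim M$. The constant rank theorem then shows that $N$ is a countable union of Lagrangian submanifolds, whether or not $M$ is integrable.

The existence proof uses only linear ordinary differential equations and the Darboux and constant rank theorems. In particular it does not assume the existence of local symplectic groupoids. Standard facts on symplectic groupoids enter only in the comparison with them, in Section \ref{sec:equiv}.

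Several ingredients are known. The alphabet is Weinstein's local symplectic realization \cite{W83}. Lemma \ref{lem:letters} is the dual pair property proved in \cite{CM,FrM}, and our proof is a coordinate version of the one in \cite{CM}. Words in a local group go back to Mal'cev. They are used for local Lie groupoids by Zhu \cite{Zhu} and by Fernandes and Michiels \cite{FM}, whose associative completion is the closest relative of our quotient groupoid, and for singular foliations by Androulidakis and Skandalis \cite{AS}. Composable tuples of a fixed length in a symplectic groupoid appear as an example in \cite[\S4.3]{CC}, and our reduction is a discrete analogue of that of \cite{CF}. Formula \eqref{eq:E} can be found in \cite{BX}, and the transversals of Remark \ref{rem:dim} are used as in the stacky integration of \cite{TZ}. What we have not found in earlier work is the use of the space of all words as the relational groupoid itself, and the resulting proof of the Lagrangian property.

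Finally, the question of a finite dimensional model equivalent to the one on $T^*PM$ was raised in \cite{CC0}. Our model is finite dimensional, but we do not compare it with $T^*PM$ for nonintegrable $M$, since the theorem does not call for this.

\section{Relational symplectic groupoids}

We recall the definitions of \cite{CC}, for which finite dimensional manifolds will suffice. Throughout, $(M,\Pi)$ is a Hausdorff, second countable Poisson manifold of dimension $n$, and $\Pi^\sharp\alpha=\Pi(\alpha,\cdot)$. Other manifolds may have components of different dimensions; Remark \ref{rem:dim} shows how to avoid this. A bar reverses the sign of a symplectic form.

As in \cite{CC}, immersions need not be injective and relations are composed as sets. Thus a countable union of Lagrangian submanifolds is an immersed Lagrangian submanifold, parametrized by their disjoint union. An immersed canonical relation $\G\nrightarrow\mathcal H$ is an immersed Lagrangian submanifold of $\overline\G\times\mathcal H$, and $\dagger$ denotes the transpose.

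\subsection{The axioms}

Let $(\G,\omega)$ be a symplectic manifold, $I$ an antisymplectomorphism of $\G$, and $L\subset\G^3$ an immersed Lagrangian submanifold, read as a relation $\G\times\G\nrightarrow\overline\G$. Write $T$ for the exchange of the factors of $\G\times\G$ and $L_I\subset\G\times\G$ for the graph of $I$, and put
\[
L_3=I\circ L,\qquad L_1=L_3\circ L_I,\qquad L_2=L_3\circ(L_1\times\Id).
\]

\begin{definition}
The triple $(\G,L,I)$ is a \textbf{relational symplectic groupoid} (RSG) if $L_1$, $L_2$, $L_3$ and $L_3\circ(L_3\times\Id)$ are immersed canonical relations and the following hold.
\begin{itemize}
\item \textbf{A.1} $L$ is invariant under cyclic permutations.
\item \textbf{A.2} $I^2=\Id$.
\item \textbf{A.3} $L_3=L\circ T\circ(I\times I)$.
\item \textbf{A.4} $L_3\circ(L_3\times\Id)=L_3\circ(\Id\times L_3)$.
\item \textbf{A.5} $L_3\circ(L_1\times L_1)=L_1$.
\item \textbf{A.6} $L_2=L_3\circ(\Id\times L_1)$, \ $L_2\circ L_1=L_1$, \ $L_2\circ L_3=L_3\circ(L_2\times L_2)=L_3$, \ $I\circ L_2=L_2\circ I$ and $L_2^\dagger=L_2$.
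\end{itemize}
\end{definition}

\begin{definition}
A \textbf{morphism} of RSGs is an immersed canonical relation $F\colon\G\nrightarrow\mathcal H$ with
\[
F\circ I_\G=I_{\mathcal H}\circ F,\qquad L_{\mathcal H}\circ(F\times F)=F\circ L_\G.
\]
It is an \textbf{equivalence} if $F^\dagger$ is a morphism too.
\end{definition}

\subsection{The regular case}

\begin{definition}
An RSG is \textbf{regular} if the following hold.
\begin{itemize}
\item \textbf{A.7} $C=L_2\circ\G$ is an immersed submanifold of $\G$.
\item \textbf{A.8} $L_2$ has finite codimension in $C\times C$, and $L_1/L_2$ is a finite dimensional manifold.
\item \textbf{A.9} Let $S\subset C\times(L_1/L_2)$ consist of the pairs $(c,[l])$ with $l\in L_1$ and $(l,c,g)\in L_3$ for some $g$. Then $S$ is an immersed submanifold, $(S\times S)\circ L_2$ is the diagonal of $L_1/L_2$, and $TS$ is surjective. Moreover, if $s$ is the map with graph $S$, then $s^*f$ is Hamiltonian for $\omega|_C$ for every smooth function $f$ on $L_1/L_2$.
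\end{itemize}
\end{definition}

When $L_1/L_2=M$, the map $s\colon C\to M$ is called \emph{forward Dirac} if, at each point of $C$,
\begin{equation}\label{eq:dirac}
\{(s_*X,\alpha)\mid X\in TC,\ \omega(X,\cdot)|_{TC}=s^*\alpha\}=\{(\Pi^\sharp\alpha,\alpha)\mid\alpha\in T^*M\}.
\end{equation}
This is the compatibility between $\omega$ and $\Pi$ in \cite[\S3.1]{CC}, and it determines $\Pi$ uniquely. There, connectedness of the $s$-fibers is assumed in order to produce such a $\Pi$. Here $\Pi$ is given and we verify \eqref{eq:dirac} directly, so that assumption is not needed.

\section{The space of words}

\subsection{Letters}

In a coordinate chart of $M$, let $P(x)$ be the skew matrix of $\Pi^\sharp$ and $P_v$ its derivative in the direction $v$. The Jacobi identity reads
\begin{equation}\label{eq:jacobi}
\alpha\cdot P_{P\gamma}\beta+\beta\cdot P_{P\alpha}\gamma+\gamma\cdot P_{P\beta}\alpha=0\qquad(\alpha,\beta,\gamma\in\mathbb R^n).
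\end{equation}
For $x$ in the chart and $y\in\mathbb R^n$, let $x_\tau$ solve $\dot x_\tau=-P(x_\tau)y$ with $x_0=x$. On the open set of pairs $(x,y)$ for which $x_\tau$ exists in the chart for $0\le\tau\le1$, define
\[
s(x,y)=x_0,\quad t(x,y)=x_1,\quad I(x,y)=(x_1,-y),\quad
\omega=\int_0^1(dy_i\wedge dx^i_\tau)\,d\tau .
\]
The form $\omega$ is closed. Since $I$ reverses the path and the sign of $y$, it is an involution with $I^*\omega=-\omega$ and $s\circ I=t$.

A tangent vector $X=(\xi_0,\eta)$ at $(x,y)$ induces a variation $\xi_\tau$ of $x_\tau$, and
\begin{equation}\label{eq:var}
\dot\xi=-P_\xi y-P\eta,\qquad
\omega(X,X')=\int_0^1(\eta\cdot\xi'_\tau-\eta'\cdot\xi_\tau)\,d\tau .
\end{equation}
At $y=0$ we get $\xi_\tau=\xi_0-\tau P\eta$ and $\omega(X,X')=\eta\cdot\xi_0'-\eta'\cdot\xi_0-\eta\cdot P\eta'$. So $\omega$ is nondegenerate along $\{y=0\}$, and this submanifold is Lagrangian.

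Cover $M$ by countably many open sets $O$, each relatively compact in a chart. By compactness we can choose $\varepsilon_O>0$ so that $\omega$ is nondegenerate on the open set
\[
U_O=\{(x,y)\mid |y|<\varepsilon_O,\ x_\tau\in O\text{ for }0\le\tau\le1\}.
\]
This set is preserved by $I$ and by the scalings $(x,y)\mapsto(x,ry)$, $0\le r\le1$. Let $U$ be the disjoint union of the $U_O$; no gluing is needed. It is a symplectic manifold with surjective submersions $s,t\colon U\to M$. We call its points \emph{letters}. The letters $(x,0)$ are called \emph{trivial}, and they form a Lagrangian submanifold $U_0$.

For a covector $\alpha$ at $s(u)$, respectively $t(u)$, define $X^s_\alpha,X^t_\alpha\in T_uU$ by $\omega(X^s_\alpha,\cdot)=s^*\alpha$ and $\omega(X^t_\alpha,\cdot)=t^*\alpha$. The properties of $I$ give $I_*X^t_\alpha=-X^s_\alpha$.

\begin{lemma}\label{lem:letters}
Every vector in $\ker s_*$ is of the form $X^t_\alpha$, and
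\[
s_*X^t_\alpha=0,\qquad t_*X^t_\alpha=-\Pi^\sharp\alpha,\qquad t_*X^s_\alpha=0,\qquad s_*X^s_\alpha=\Pi^\sharp\alpha .
\]
\end{lemma}

\begin{proof}
Let $X=(0,\eta)\in\ker s_*$. Define $\alpha_\tau$ by $\alpha_0=0$ and the linear equation
\[
\dot\alpha\cdot v=\eta\cdot v+\alpha\cdot P_vy\qquad(v\in\mathbb R^n).
\]
Put $\zeta=-P\alpha$. For a constant $\beta$, skew symmetry and \eqref{eq:jacobi} give
\[
\beta\cdot\dot\zeta=\beta\cdot P_{Py}\alpha+\alpha\cdot P_{P\beta}y+\eta\cdot P\beta
=-y\cdot P_{P\alpha}\beta+\eta\cdot P\beta=-\beta\cdot(P_\zeta y+P\eta).
\]
So $\zeta$ and $\xi$ solve the same equation and vanish at $\tau=0$, whence $\xi=-P\alpha$. For any other tangent vector $X'$ it follows that
\[
\frac{d}{d\tau}(\alpha\cdot\xi')=\eta\cdot\xi'-\alpha\cdot P\eta'=\eta\cdot\xi'-\eta'\cdot\xi .
\]
Integrating, $\omega(X,\cdot)=t^*\alpha_1$. Thus $X=X^t_{\alpha_1}$ and $t_*X=\xi_1=-\Pi^\sharp\alpha_1$. The linear map $X\mapsto\alpha_1$ is injective between spaces of dimension $n$, so every covector occurs. This proves the first two identities, and applying $I$ gives the other two.
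\end{proof}

\subsection{Composable words}

Let
\[
\G=\bigsqcup_{k\ge1}U^k ,
\]
with the product symplectic form, again called $\omega$. We write its points as words $w=u_1\cdots u_k$ and put
\[
s(w)=s(u_1),\qquad t(w)=t(u_k),\qquad I(w)=I(u_k)\cdots I(u_1).
\]
Then $I$ is an antisymplectic involution. A word is \emph{composable} if $t(u_i)=s(u_{i+1})$ for $0<i<k$. Let $C=\bigsqcup C_k$ be the set of composable words. As an iterated fiber product of submersions, $C_k\subset U^k$ is a submanifold of dimension $(k+1)n$, and $s,t\colon C_k\to M$ are submersions.

\begin{lemma}\label{lem:C}
\begin{enumerate}[1.]
\item $C$ is coisotropic and $\omega|_C$ has constant rank $2n$. Its kernel is spanned by the vectors
\[
Y_{i,\alpha}=(0,\dots,0,X^t_\alpha,-X^s_\alpha,0,\dots,0),\qquad 0<i<k,\quad\alpha\in T^*_{t(u_i)}M,
\]
with entries in the slots $i$ and $i+1$. These vectors are killed by $s_*$ and $t_*$.
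\item The map $s\colon C\to M$ is forward Dirac, and each $s^*f$ is Hamiltonian on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The covectors $\omega(Y_{i,\alpha},\cdot)$ span the conormal space of $C_k$, so the $Y_{i,\alpha}$ span $TC_k^\perp$. By Lemma \ref{lem:letters}, $Y_{i,\alpha}$ moves both $t(u_i)$ and $s(u_{i+1})$ with velocity $-\Pi^\sharp\alpha$, and fixes all other endpoints of letters. Hence it is tangent to $C_k$ and is killed by $s_*$ and $t_*$. The rank is $(k+1)n-(k-1)n=2n$.

By the same lemma, $X=(X^s_\alpha,0,\dots,0)$ is tangent to $C_k$, with $\omega(X,\cdot)=s^*\alpha$, $s_*X=\Pi^\sharp\alpha$ and $t_*X=0$. Any other solution of $\omega(X,\cdot)|_{TC}=s^*\alpha$ in $TC$ differs from it by an element of $\ker\omega|_C\subset\ker s_*$. This is \eqref{eq:dirac}. For $\alpha=df$, $X$ is a smooth Hamiltonian vector field of $s^*f$.
\end{proof}

\subsection{The groupoid of words}

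Let $\sim$ be the equivalence relation on $C$ generated by two moves:
\begin{enumerate}[(a)]
\item moving a word inside its leaf of the foliation $\ker\omega|_C$;
\item inserting a trivial letter, at any position, so that the word stays composable.
\end{enumerate}
Both moves preserve $s$ and $t$.

\begin{proposition}\label{prop:groupoid}
$\Gamma=C/{\sim}$ is a groupoid over $M$, with product $[a][b]=[ab]$ for $t(a)=s(b)$. The units are the classes of trivial letters, and $[a]^{-1}=[I(a)]$.
\end{proposition}

\begin{proof}
A curve tangent to the span of the $Y_{i,\alpha}$ remains so when fixed words are attached at its ends, and an insertion remains an insertion. So the product is well defined, and it is clearly associative. By (b), trivial letters act as units, and two trivial letters $e,e'$ over the same point satisfy $e\sim ee'\sim e'$.

Let $u=(x,y)$ be a letter and $u_r=(x,ry)$. The velocity of $u_r$ lies in $\ker s_*$, so it equals some $X^t_\alpha$. The velocity of the word $u_rI(u_r)$ is then $(X^t_\alpha,-X^s_\alpha)=Y_{1,\alpha}$. Hence $uI(u)\sim u_0u_0\sim u_0$. Cancelling from the middle outwards, $[a][I(a)]$ is a unit for every $a\in C$. Replacing $a$ by $I(a)$, so is $[I(a)][a]$.
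\end{proof}

\section{Integration of Poisson manifolds via words}

We can now prove the main theorem of \cite{CC}.

\begin{theorem}\label{thm:main}
Every Poisson manifold $(M,\Pi)$ is integrated by a regular relational symplectic groupoid $(\G,L,I)$. That is:
\begin{enumerate}[1.]
\item $L_1/L_2=M$, and $s\colon C\to M$ is forward Dirac;
\item if the Lie algebroid $T^*M$ is integrable, then $(\G,L,I)$ is equivalent to a symplectic groupoid integrating $(M,\Pi)$.
\end{enumerate}
\end{theorem}

We take $\G$ and $I$ as above, and
\[
N=\{w\in C\mid [w]\text{ is a unit}\},\qquad L=\{(a,b,c)\in\G^3\mid abc\in N\}.
\]
We first check the axioms as identities of sets, then the Lagrangian property, and then regularity, which gives part 1. Part 2 is proved in Section \ref{sec:equiv}.

\subsection{The algebraic axioms}

For $m\ge0$ consider the relation $R_m\colon\G^m\nrightarrow\G$ given by
\begin{equation}\label{eq:R}
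R_m=\{(a_1,\dots,a_m,b)\mid a_1\cdots a_mI(b)\in N\}.
\end{equation}
Subwords of a composable word are composable. So $R_0=N$, and for $m\ge1$ the relation $R_m$ consists of the tuples in $C$ with $[a_1]\cdots[a_m]=[b]$. Since every arrow of $\Gamma$ is the class of a word, substituting $R_m$ into an input of $R_l$ gives $R_{l+m-1}$. In particular
\[
L_3=R_2,\qquad L_1=R_2\circ L_I=R_0,\qquad L_2=R_1=\{(a,b)\in C\times C\mid a\sim b\}.
\]

\textbf{A.1--A.3.} In a groupoid, $ghk$ is a unit if and only if $hkg$ is, which gives A.1. Axiom A.2 is already known. For A.3, note that $[b]^{-1}[a]^{-1}[c]$ is a unit if and only if $[a][b]=[c]$.

\textbf{A.4--A.6.} By the substitution rule, both sides of A.4 equal $R_3$, both sides of A.5 equal $R_0$, and the first three conditions in A.6 hold. The last two say that $\sim$ is preserved by $I$ and is symmetric.

\subsection{Smoothness and Lagrangian property of $L_i$}

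In this subsection a \emph{presymplectic manifold} is a second countable manifold with a closed $2$-form of constant rank $2n$. A subset of it is called \emph{Lagrangian} if it is a countable union of isotropic submanifolds of codimension $n$. In $C_k$ such submanifolds have dimension $kn$, so they are Lagrangian submanifolds of $U^k$.

\begin{lemma}\label{lem:maps}
Let $f\colon(Q,\omega)\to(Q',\omega')$ be a smooth map of presymplectic manifolds with $f^*\omega'=\omega$.
\begin{enumerate}[1.]
\item At each point, $f_*$ induces an isomorphism $TQ/\ker\omega\to TQ'/\ker\omega'$.
\item Preimages of Lagrangian subsets are Lagrangian.
\item If $\omega'$ is symplectic, images of Lagrangian subsets are Lagrangian.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $TQ\to TQ'/\ker\omega'$ pulls back a symplectic form on a space of dimension $2n$ to a form of rank $2n$. So it is onto, with kernel $\ker\omega$. This proves 1.

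An isotropic subspace of codimension $n$ contains the kernel of the form, because its image modulo the kernel has dimension at most $n$. By 1, $f$ is therefore transverse to every isotropic submanifold of codimension $n$ in $Q'$, and the preimage is again isotropic of codimension $n$. This proves 2.

In case 3 we have $\ker f_*=\ker\omega$, so $f$ has constant rank $n$ on each isotropic submanifold $\Lambda\subset Q$ of codimension $n$. By the constant rank theorem, $\Lambda$ is covered by countably many open subsets which $f$ maps submersively onto $n$-dimensional submanifolds. These are isotropic since $f^*\omega'=\omega$.
\end{proof}

\begin{proposition}\label{prop:N}
$N$ is a Lagrangian subset of $C$.
\end{proposition}

\begin{proof}
We describe the two moves by countably many maps, each defined on an open subset of $C$ and preserving the $2$-forms.

For (a), use Darboux's theorem to cover $C$ by countably many coordinate boxes in which $\omega|_C$ is the standard symplectic form in the first $2n$ coordinates. Let $q$ run over the projections of these boxes to the first $2n$ coordinates. The fibers of each $q$ lie in leaves, and two points of a leaf are joined by a finite chain of such fibers.

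For (b), fix a length $k$, a position and a set $O$ of the cover of $M$. On the words in $C_k$ whose endpoint $x$ at that position lies in $O$, let $j$ insert the letter $(x,0)\in U_O$ there. Then $j^*\omega=\omega$, because $U_0$ is isotropic.

By Lemma \ref{lem:maps}, applied to $q$, $j$ and $q\circ j$ on their domains, each of the countably many operations
\[
A\mapsto q^{-1}(q(A)),\qquad A\mapsto j^{-1}(A),\qquad A\mapsto q^{-1}\big((q\circ j)(A)\big)
\]
takes Lagrangian subsets of $C$ to Lagrangian subsets. Let $N'$ be the union of all sets obtained from $U_0$ by finitely many operations. There are countably many such sets, so $N'$ is Lagrangian.

The operations only produce words equivalent to words in $A$, so $N'\subset N$. Conversely, $N'$ contains $U_0$. It is closed under motion along leaves by the first operation, under deletion of trivial letters by the second, and under their insertion by the third. Hence $N'=N$.
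\end{proof}

Concatenation $\G^m\to\G$ restricts on $U^{k_1}\times\dots\times U^{k_m}$ to the tautological symplectomorphism onto $U^{k_1+\dots+k_m}$. By their definitions, $L\subset\G^3$ and $R_m\subset\G^m\times\overline\G$ are thus preimages of $N$ under local symplectomorphisms. They are therefore countable unions of Lagrangian submanifolds, and $(\G,L,I)$ is an RSG.

\subsection{Regularity}

\textbf{A.7.} The set $L_2\circ\G$ is the submanifold $C$ of composable words.

\textbf{A.8.} In $C_k\times C_l$ the relation $L_2$ has codimension $(k+l+2)n-(k+l)n=2n$. The map $s\colon N\to M$ induces a bijection $L_1/L_2\to M$, since $\Gamma$ has one unit over each point. This map is smooth and has the local sections $x\mapsto(x,0)\in U_0$. Hence a function on $M$ is smooth, or a subset of $M$ is open, exactly when its pullback to $N$ is. So $L_1/L_2=M$ as a manifold.

\textbf{A.9.} For $l\in N$ and $c\in C$, there is a $g$ with $(l,c,g)\in L_3$ exactly when $s(l)=s(c)$. So $S$ is the graph of $s\colon C\to M$. This is a surjective submersion which is constant on classes, and the conditions on $S$ and $TS$ follow.

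The Hamiltonian condition in A.9 and the forward Dirac property are Lemma \ref{lem:C}. Thus $(\G,L,I)$ is regular and part 1 of Theorem \ref{thm:main} holds. \qed

\section{Equivalence with symplectic groupoids}\label{sec:equiv}

Let $(\Sigma,\Omega)\rightrightarrows M$ be a symplectic groupoid integrating $(M,\Pi)$, with $s$ forward Dirac and $gh$ defined when $t(g)=s(h)$. As usual, only $M$ and the fibers of $s$ and $t$ are required to be Hausdorff. It is an RSG, with $I_\Sigma$ the inversion and $L_\Sigma=\{(g,h,k)\mid ghk\text{ is a unit}\}$.

We use the following standard properties \cite{CDW}. The units form a Lagrangian submanifold, and multiplication pulls $\Omega$ back to $\mathrm{pr}_1^*\Omega+\mathrm{pr}_2^*\Omega$. For a function $f$ on an open subset of $M$, the vector field $Z_f$ with $\Omega(Z_f,\cdot)=t^*df$ is tangent to the $s$-fibers, is left invariant, and satisfies $t_*Z_f=-\Pi^\sharp df$.

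If $T^*M$ is integrable, its integration with connected and simply connected $s$-fibers is such a symplectic groupoid \cite{MX}. Part 2 of Theorem \ref{thm:main} is therefore a consequence of the following.

\begin{theorem}\label{thm:equiv}
If $\Sigma$ has connected $s$-fibers, there is a surjective submersion $\Phi\colon C\to\Sigma$ whose graph $F$ is an equivalence between $(\G,L,I)$ and $\Sigma$.
\end{theorem}

\begin{proof}
For a letter $u=(x,y)\in U_O$, let $f$ be the linear function on $O$ with $df=y$. Let $g_\tau(u)$ be the integral curve of $Z_f$ starting at the unit $1_x$. It projects to $x_\tau$ under $t$. It exists for $0\le\tau\le1$, because left invariance lets us continue it by translating the integral curves through the units $1_{x_\tau}$, which exist for a uniform time.

Put $E=g_1\colon U\to\Sigma$. This map commutes with $s$ and $t$ and sends trivial letters to units. We have $g_0^*\Omega=0$ and $\Omega(\dot g_\tau,(g_\tau)_*X)=y\cdot\xi_\tau$. Cartan's formula gives $\frac{d}{d\tau}g_\tau^*\Omega=d(y_i\,dx^i_\tau)$, and so
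\begin{equation}\label{eq:E}
E^*\Omega=\omega .
\end{equation}

Define $\Phi(u_1\cdots u_k)=E(u_1)\cdots E(u_k)$. By \eqref{eq:E} and multiplicativity, $\Phi^*\Omega=\omega|_C$. By the linear algebra of Lemma \ref{lem:maps}, $\Phi$ is a submersion with $\ker\Phi_*=\ker\omega|_C$. It is thus invariant under move (a), and it is clearly invariant under (b). So it induces a groupoid morphism $\varphi\colon\Gamma\to\Sigma$ over the identity of $M$. The image of $\varphi$ is an open subgroupoid containing the units. Its cosets partition the connected $s$-fibers into open sets, so $\varphi$ is onto.

The graph of $\Phi|_{C_k}$ is isotropic of dimension $(k+1)n$ in $\overline{U^k}\times\Sigma$, hence Lagrangian. Since $\varphi$ preserves inverses, $F$ and $F^\dagger$ commute with the inversions. It remains to show that
\begin{align*}
F\circ L&=\{(a,b,g)\mid \Phi(a)\Phi(b)g\text{ is a unit}\},\\
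L\circ(F^\dagger\times F^\dagger)&=\{(g,h,c)\mid gh\,\Phi(c)\text{ is a unit}\},
\end{align*}
as the right hand sides are $L_\Sigma\circ(F\times F)$ and $F^\dagger\circ L_\Sigma$. The inclusions $\subset$ hold because $\varphi$ is a morphism. Given $(a,b,g)$ on the right, choose $c$ with $[c]=([a][b])^{-1}$; then $(a,b,c)\in L$ and $\Phi(c)=g$. Given $(g,h,c)$ on the right, choose $a$ with $\Phi(a)=g$ and $b$ with $[b]=[a]^{-1}[c]^{-1}$; then $(a,b,c)\in L$ and $\Phi(b)=h$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. We add two complements. The first shows that, as for the path space model, reduction recovers the $s$-simply connected groupoid.

\begin{proposition}
If the $s$-fibers of $\Sigma$ are connected and simply connected, then $\varphi\colon C/L_2\to\Sigma$ is a homeomorphism and an isomorphism of groupoids. In particular $F^\dagger\circ F=L_2$ and $F\circ F^\dagger=\Id$.
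\end{proposition}

\begin{proof}
The submanifold $\Phi^{-1}(M)\subset C$ has codimension $n$ and contains $N$. By Proposition \ref{prop:N}, $N$ is open in it. Hence, by \eqref{eq:R}, $L_2$ is an open neighborhood of the diagonal in $C\times_\Sigma C$. The projections $C\times_\Sigma C\to C$ are open, so the quotient map $C\to\Gamma$ is open. It follows that $\varphi$ is continuous, open and locally injective, that is, a local homeomorphism.

Let $\Gamma_x$ and $\Sigma_x$ be the $s$-fibers over $x$. Each point of $\Sigma_x$ has a neighborhood $B\subset\Sigma_x$ with a continuous section $\sigma\colon B\to C$ of $\Phi$. Then $\varphi^{-1}(B)$ is the disjoint union of the images of the continuous sections $g\mapsto[w\,\sigma(g)]$, where $[w]$ runs over $\varphi^{-1}(1_x)$. So $\Gamma_x\to\Sigma_x$ is a covering. Finally $\Gamma_x$ is path connected: scale the last letter of a word to a trivial one, delete it, and repeat until one trivial letter is left. The covering is therefore bijective.
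\end{proof}

\begin{remark}\label{rem:dim}
One can also arrange that $\dim\G=2n$. Let $V$ be the disjoint union of the targets of the maps $q$ in Proposition \ref{prop:N}, and let $\kappa\colon V\to C$ be a section of each of them. Put $\G'=V\sqcup\overline V$, let $I'$ exchange the two copies, and extend $\kappa$ by $\kappa\circ I'=I\circ\kappa$. Then $\kappa$ preserves the $2$-forms and its image meets every class. Let $L'$ be the preimage of $L$ under $\kappa\times\kappa\times\kappa$.

Since $\kappa_*$ identifies $T\G'$ with $TC/\ker\omega|_C$, the proof of Lemma \ref{lem:C} shows that the submersions $s\circ\kappa$ and $t\circ\kappa$ satisfy the identities of Lemma \ref{lem:letters}. So the composable $m$-tuples in $\G'$ form a coisotropic submanifold of rank $2n$. On it the map $(a_1,\dots,a_m)\mapsto\kappa(a_1)\cdots\kappa(a_m)$ preserves the forms, and the preimage of $N$ is Lagrangian by Lemma \ref{lem:maps}. The remaining verifications in Theorems \ref{thm:main} and \ref{thm:equiv} are unchanged, with $C'=\G'$, with $\Phi\circ\kappa$ in place of $\Phi$, and with the local sections $x\mapsto q(x,0)$ in A.8.
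\end{remark}

\end{document}
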